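\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[An Oka principle for automorphism groups]{An Oka principle for the automorphism groups of Stein cylinders with the density property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Stein manifold with the density property which is the total space of a vector bundle of positive rank, for instance $\C^*\times\C$, or $Y\times\C$ for any Stein manifold $Y$ with the density property. We prove that $\Aut(X)$ satisfies the parametric Oka principle with approximation. In particular, every continuous family of automorphisms of $X$ over a Stein manifold is homotopic to a holomorphic one.
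\end{abstract}

\maketitle

\section{Introduction}

By Grauert's Oka principle \cite{Grauert}, every continuous map from a Stein manifold to a complex Lie group can be deformed to a holomorphic map. One would like to know whether the large automorphism groups of Anders\'en--Lempert theory behave in the same way. The relevant notions are the following.

\begin{definition}
A complex manifold $X$ has the \emph{density property} \cite{Varolin} if the Lie algebra generated by its $\C$-complete holomorphic vector fields is dense in the Lie algebra of all holomorphic vector fields. The group $\Aut(X)$ carries the compact-open topology. A map $f$ from a complex manifold $W$ to $\Aut(X)$ is \emph{holomorphic} if $(w,x)\mapsto f_w(x)$ is holomorphic.
\end{definition}

Forstneri\v c and L\'arusson \cite{FL} proved the parametric Oka principle for $\Aut(\C^n)$, with approximation and with interpolation on discrete sets. Their proof rescales an automorphism to its linear part, so that all the topology is carried by $\mathrm{GL}_n(\C)$ and Grauert's theorem applies. They point out that for such a group, approximation on convex sets is not known to imply the Oka property, as it does for manifolds.

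For other Stein manifolds with the density property no retraction onto a Lie group is available. Kutzschebauch and Ramos-Peon \cite{KR} and Ramos-Peon and Ugolini \cite{RU} constructed holomorphic families of automorphisms with prescribed values and jets at finitely many points. These families are null-homotopic, because the Anders\'en--Lempert theorem approximates isotopies which start at the identity. As far as we know, the Oka principle for $\Aut(X)$ has been open for every Stein manifold $X\neq\C^n$ with the density property, including $\C^*\times\C$. We prove it for all those which are vector bundles.

\begin{theorem}\label{main}
Let $X$ be the total space of a holomorphic vector bundle of positive rank over a connected Stein manifold, and assume that $X$ has the density property. Let $W$ be a Stein manifold, $K\subset W$ a compact $\hol(W)$-convex set, and $(P,Q)$ a finite CW pair. Let $f:P\times W\to\Aut(X)$ be a continuous map such that $f_p$ is holomorphic on $W$ for $p\in Q$, and on a fixed neighborhood of $K$ for all $p\in P$. Then there is a homotopy $f^t:P\times W\to\Aut(X)$, $t\in[0,1]$, with $f^0=f$, such that
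\begin{enumerate}[\rm(a)]
\item $f^t=f$ on $Q\times W$;
\item $f^t_{p,w}(x)$ is uniformly as close as desired to $f_{p,w}(x)$ for $t\in[0,1]$, $p\in P$, $w\in K$, and $x$ in a given compact subset of $X$;
\item $f^1_p$ is holomorphic on $W$ for every $p\in P$.
\end{enumerate}
In particular, the inclusion $\hol(W,\Aut(X))\hookrightarrow \mathcal C(W,\Aut(X))$ is a weak homotopy equivalence.
\end{theorem}

The last assertion is the case where $K=\emptyset$ and $P$ is a ball with boundary $Q$. The theorem applies to $X=Y\times\C$ when $Y$ is a connected Stein manifold of positive dimension which has the density property or is a complex Lie group \cite{Varolin}, or more generally is holomorphically flexible \cite[Theorem 3]{AFHKS}. It also applies to every holomorphically flexible vector bundle of positive rank over a Stein manifold with the density property \cite{UW}.

Thus the Oka principle holds for \emph{every} Stein manifold with the density property after multiplication by one copy of $\C$. We do not settle whether this factor can always be omitted; see Section \ref{sec:questions}.

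As an application, we remove the null-homotopy assumption from parametric interpolation. Fix $k\ge0$ and finitely many distinct points of $X$. Let $J$ be the manifold of tuples of invertible $k$-jets of maps to $X$ at these points, with distinct target points, and let $j:\Aut(X)\to J$ be the jet map.

\begin{corollary}\label{jets}
Let $X$ and $W$ be as in Theorem \ref{main}. A holomorphic map $\gamma:W\to J$ has a holomorphic lifting through $j$ if and only if it has a continuous one.
\end{corollary}

For $k=0$ and $X=\C^n$, the reduction of this problem to topology is in \cite[Section 5]{KR}.

The proof of Theorem \ref{main} has four steps.
\begin{enumerate}[(i)]
\item Replace automorphisms by Runge embeddings of a compact set $L\subset X$. Holomorphic families of these can be approximated and glued.
\item After each gluing, deform the family so that its image is Runge in $W\times X$. This solves the problem over compact subsets of $W\times X$.
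\item Correct each solution, together with the homotopy leading to it, so that both stay close to the solution on the previous compact set.
\item Apply (iii) alternately to the family and to its inverse, and pass to the limit.
\end{enumerate}

The main difficulty is (ii). Gluing keeps each embedding $L\to X$ Runge, but the next application of the Anders\'en--Lempert theorem needs the Runge property in the product. The second property does not follow from the first, as Wermer's map \cite{Wermer}
\[
(w,y,z)\mapsto(w,\;wy+z,\;wy^2-y+2yz)
\]
shows. It is injective on $\{|w|<2,\ |y|<2,\ |z|<\varepsilon\}$ for small $\varepsilon$. For fixed $w$ the image is a thin tube around a disc in a closed complex curve, and is Runge in $\C^2$. But the circle $(w,1/w,0)$, $|w|=1$, is mapped to the boundary of a disc centered at $(0,1,0)$, and this point is not in the image.

Our remedy is to push $L$ inside itself into a set on which a plurisubharmonic function is arbitrarily negative, while the function obeys fixed bounds on a surrounding shell. We show that this destroys all hulls of Wermer's kind, for any compact collection of families at once.

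Section 2 contains the notation and the Anders\'en--Lempert theorem in the form we need. Step (ii) is carried out in Section 3, step (i) in Section 4, and steps (iii) and (iv) in Section 5.

\section{Notation and set up}

From now on $X$ and $W$ are as in Theorem \ref{main}, $G=\Aut(X)$ and $I=[0,1]$. Recall that $G$ is a topological group. We write $A\Subset B$ if $\overline A$ is a compact subset of $\Int B$.

An open subset $\Omega$ of a Stein manifold $Z$ is \emph{Runge} if it is Stein and $\hol(Z)$ is dense in $\hol(\Omega)$. It need not be connected. We use the following standard facts (see \cite[Chapters 4 and 5]{Hormander}).
\begin{itemize}
\item A compact $\hol(Z)$-convex set has a basis of Runge neighborhoods. It also has a basis of smoothly bounded strongly pseudoconvex neighborhoods.
\item If $\Omega$ is Runge, the hulls of a compact subset of $\Omega$ with respect to $\hol(Z)$, to $\hol(\Omega)$, and to the plurisubharmonic functions on $\Omega$ coincide.
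\item Products and finite intersections of Runge sets are Runge, and so are their preimages under holomorphic maps between Stein manifolds.
\end{itemize}
A \emph{Runge embedding} is an injective holomorphic map between Stein manifolds of the same dimension whose image is Runge. This class is closed under composition and under restriction to Runge subsets.

\begin{lemma}\label{near}
Let $\Omega_0\Subset\Omega$ be Runge subsets of $Z$. Every holomorphic map $\alpha:\Omega\to Z$ sufficiently close to the identity restricts to a Runge embedding of $\Omega_0$ into $\Omega$.
\end{lemma}

\begin{proof}
Choose Runge sets $\Omega_0\Subset\Omega_1\Subset\Omega_2\Subset\Omega$. If $\alpha$ is close to the identity, it is injective on $\Omega_2$ and $\alpha(\Omega_0)\subset\Omega_1\subset\alpha(\Omega_2)$. Then $\alpha(\Omega_0)$ is the preimage of $\Omega_0$ under $\alpha^{-1}:\Omega_1\to Z$.
\end{proof}

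Fix a closed embedding $X\subset\C^m$; distances in $X$ are measured in $\C^m$. Choose a holomorphic complement $N$ to $TX$ in $X\times\C^m$. By the Docquier--Grauert theorem, $(x,n)\mapsto x+n$ identifies a neighborhood of the zero section of $N$ with a neighborhood of $X$. Let $\pi$ be the resulting retraction onto $X$. Two maps $\alpha,\beta$ into $X$ which are close to the identity are joined by the \emph{short homotopy} $\pi((1-s)\alpha+s\beta)$. It stays close to the identity, preserves holomorphy, and is constant wherever $\alpha=\beta$.

We also realize the vector bundle $X\to Y$ as a holomorphic subbundle of a trivial bundle $Y\times\C^q$, and write its points as $(y,\xi)$. A \emph{tube} is a set
\[
L(E,r)=\{(y,\xi)\in X: y\in E,\ |\xi|\le r\},
\]
where $E\subset Y$ is compact and $\hol(Y)$-convex and $r>0$. Tubes are $\hol(X)$-convex, they exhaust $X$, and every tube has a basis of neighborhoods consisting of tubes.

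\begin{definition}
Let $A\subset W$ be compact and $\hol(W)$-convex, $L$ a tube, and $P$ a compact metric space. An \emph{admissible family on $A\times L$} is a continuous map $f:P\times A'\times U\to X$, where $A'\supset A$ and $U\supset L$ are Runge open sets, such that each $f_{p,w}:U\to X$ is a Runge embedding. We allow $A'$ and $U$ to shrink, independently of $p$.

The family is \emph{regular over $Q\subset P$} if, for every $p\in Q$, the \emph{total map} $(w,x)\mapsto(w,f_{p,w}(x))$ is a Runge embedding $A'\times U\to W\times X$. In particular $f_p$ is then holomorphic in $w$. It is \emph{regular} if it is regular over $P$. An \emph{admissible homotopy} is an admissible family with parameter space $P\times I$.
\end{definition}

Compositions and inverses are taken for fixed $p$ and $w$, and we often omit these variables. A continuous map into $G$ defines an admissible family, which is regular if the map is holomorphic in $w$. Composing on the left with such a map preserves admissibility or regularity, respectively.

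The next lemma is the parametric Anders\'en--Lempert theorem \cite{AL,FR,Varolin}, \cite[Theorem 2.2]{KR}, with an additional continuous parameter. We include the argument for this version.

\begin{lemma}\label{AL}
Let $Q\subset P$ be compact metric spaces and $\Omega\subset W\times X$ a Runge set. Let $c^t_p:\Omega\to W\times X$, $(p,t)\in P\times I$, be a continuous family of Runge embeddings preserving the $W$ coordinate, independent of $t$ for $p\in Q$. Let $M\subset\Omega$ be compact and $\varepsilon>0$. Then there is a continuous map $\Phi:P\times I\times W\to G$, holomorphic in $w$ and equal to $\id$ if $t=0$ or $p\in Q$, such that on $M$
\[
\Phi^tc^0\text{ is $\varepsilon$-close to }c^t,\qquad
(\Phi^tc^0)^{-1}c^t\text{ is defined and $\varepsilon$-close to }\id .
\]
\end{lemma}

\begin{proof}
The second estimate follows from the first one, applied with a larger $M$ and a smaller $\varepsilon$. We may also assume $Q=\emptyset$. Indeed, we can afterwards replace $\Phi^t_p$ by $\Phi_p^{\chi(p)t}$, where $\chi:P\to I$ vanishes on $Q$ and equals $1$ outside a small neighborhood of $Q$.

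Take a fine partition $(t_i)$ of $I$. On $[t_i,t_{i+1}]$, replace $c^t$ by the composition of $c^{t_i}$ with the short homotopy from $\id$ to $(c^{t_i})^{-1}c^{t_{i+1}}$, parametrized with zero speed at its ends. By Lemma \ref{near}, after shrinking $\Omega$ around $M$ we may therefore assume that $\partial_tc^t$ exists and is continuous in all variables. Then $V_{p,t}=(\partial_tc_p^t)\circ(c_p^t)^{-1}$ is a holomorphic vector field on the Runge set $c^t_p(\Omega)$, tangent to the factor $X$. So it is a locally uniform limit of finite sums of fields $g(w)\theta(x)$, with $g\in\hol(W)$ and $\theta$ a holomorphic vector field on $X$.

We may take the fields $\theta$ to be complete. In fact, the closed linear span of the complete fields is invariant under $G$, hence under brackets with complete fields. By the density property it contains all holomorphic vector fields.

Let $M'\subset\Omega$ be a compact neighborhood of $M$. Using a partition of unity on $P\times I$, we approximate $V_{p,t}$ on $c^t_p(M')$, uniformly in $(p,t)$, by a finite sum $\sum_j\lambda_j(p,t)V_j$. Here the $\lambda_j$ are continuous and the $V_j=g_j(w)\theta_j(x)$ are complete. By Gronwall's inequality, the flow of this time-dependent field takes $c^0$ close to $c^t$ on $M$. By the convergence of Euler's method (see \cite[Section 4.8]{Fbook}), for large $n$ so does the time-ordered composition
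\[
\Phi_p^t=\prod_{i=1}^n\prod_j\exp\Bigl(\frac tn\,\lambda_j\Bigl(p,\frac{it}n\Bigr)V_j\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{ALc}
Let $c^t$ be an admissible homotopy on $A\times L$ which is fixed over a compact set $Q\subset P$. Then there is a continuous map $\Psi:P\times I\times W\to G$, equal to $\id$ if $t=0$ or $p\in Q$, such that $\Psi^tc^0$ is as close as desired to $c^t$ on $A\times L$.
\end{lemma}

\begin{proof}
Let $A_1\subset A'$ be a compact neighborhood of $A$. Apply Lemma \ref{AL} with a point in place of $W$ and with $(P\times A_1,Q\times A_1)$ in place of $(P,Q)$. Then replace $t$ by $\chi(w)t$, where $\chi:W\to I$ equals $1$ on $A$ and has support in $\Int A_1$.
\end{proof}

\section{Restoring the Runge property}

The bundle structure of $X$ is needed only for the next lemma. Fiber dilations were used to construct Runge embeddings in \cite{FW}. We combine them with a translation by a lacunary sum, in the spirit of the pluripolar graphs of \cite{LMP}.

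\begin{lemma}\label{deep}
Let $L\Subset L_1\Subset L_2\Subset L_3$ be tubes. There is a constant $C_0\geq0$ with the following property. For every $T>0$ there are a plurisubharmonic function $u$ on $X$ and a path $\psi^s$, $s\in I$, in $G$ such that $\psi^0=\id$, $\psi^s(L)\subset L$, $\psi^1(L_1)\subset\Int L_2$, and
\[
u\le C_0\text{ on }L_3,\qquad u\ge0\text{ on }L_3\setminus\Int L_2,\qquad u\le-T\text{ on }\psi^1(L_1).
\]
\end{lemma}

\begin{proof}
Write $L=L(E,r)$ and $L_i=L(E_i,r_i)$. By the convexity of $E_1$, Cartan's Theorem A and compactness, there are functions $h_1,\dots,h_l\in\hol(Y)$ and holomorphic sections $e_1,\dots,e_l$ of $X\to Y$ such that
\begin{itemize}
\item $|h_k|\le1/2$ on $E_1$ for all $k$;
\item for every $y\in E_3\setminus\Int E_2$ there is a $k$ with $|h_k(y)|>2$ and $|e_k(y)|>1$.
\end{itemize}
Let $b\ge1$ bound all $|h_k|$ and $|e_k|$ on $E_3$. For integers $1=n_0\le n_1\le\dots\le n_l$, put
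\[
\varphi_0=0,\qquad \varphi_k=\varphi_{k-1}+h_k^{n_k}e_k,\qquad
u(y,\xi)=\max_{0\le k\le l}\frac1{n_k}\log\frac{|\xi-\varphi_k(y)|}{r_2}.
\]
On $L_3$ we have $|\xi-\varphi_k|\le(r_3+lb)b^{n_k}$. So $u\le C_0$ there, with $C_0\ge0$ independent of the $n_k$.

Assume that $2^{n_1}\ge2r_2$, and let $(y,\xi)\in L_3\setminus\Int L_2$. If $|\xi|\ge r_2$, the term $k=0$ is nonnegative. Otherwise $y\in E_3\setminus\Int E_2$, and $|\varphi_k(y)-\varphi_{k-1}(y)|\ge2r_2$ for some $k$. Then one of the terms with index $k-1$ or $k$ is nonnegative. In both cases $u(y,\xi)\ge0$.

Given $T$, choose $n_1,\dots,n_l$ successively, and then $\delta\in(0,1/2]$, so that
\[
lb\,2^{-n_{k+1}}\le\tfrac12re^{-Tn_k}\quad(0\le k<l),\qquad
\delta r_1\le\tfrac12re^{-Tn_l}.
\]
Then $|\varphi_l-\varphi_k|\le\frac12re^{-Tn_k}$ on $E_1$ for all $k$. In particular $|\varphi_l|\le r/2$ there. Set
\[
\psi^s(y,\xi)=\bigl(y,\ (1-s+s\delta)\xi+s\varphi_l(y)\bigr).
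\]
These automorphisms map $L$ into itself. On $\psi^1(L_1)$ we have $|\xi-\varphi_k|\le re^{-Tn_k}$ for all $k$. Hence $u\le-T$ on this set, and the case $k=0$ shows that it lies in $\Int L_2$.
\end{proof}

\begin{proposition}\label{runge}
Let $f$ be an admissible family on $A\times L$ which is holomorphic in $w$. Then there is a path $\psi^s$ in $G$, with $\psi^0=\id$ and $\psi^s(L)\subset L$, such that $f\psi^1$ is regular.
\end{proposition}

Note that $f\psi^s$ is an admissible homotopy on $A\times L$, and that it is regular over $Q\times I$ if $f$ is regular over $Q$.

\begin{proof}
Let $f$ be defined on $P\times A'\times U$. Choose a compact $\hol(W)$-convex set $A_1$ with $A\Subset A_1\subset A'$, and tubes $L\Subset L_1\Subset L_2\Subset L_3\subset U$. Let $C_0$ be given by Lemma \ref{deep}.

For fixed $(p,w)$ the set $f_{p,w}(L_2)$ is $\hol(X)$-convex. By \cite[Theorem 5.1.6]{Hormander}, there is a smooth strictly plurisubharmonic exhaustion function on $X$ which is negative on $f_{p,w}(L_2)$ and greater than $C_0$ outside $f_{p,w}(\Int L_3)$. The same function works for all nearby $(p,w)$. We patch finitely many such functions by a partition of unity which is continuous in $p$ and smooth in $w$. This gives functions $\sigma_p(w,x)$, for $w$ near $A_1$, which are strictly plurisubharmonic in $x$ and satisfy
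\begin{equation}\label{barrier}
\sigma_p(w,\cdot)<0\text{ on }f_{p,w}(L_2),\qquad
\sigma_p(w,\cdot)>C_0\text{ outside }f_{p,w}(\Int L_3).
\end{equation}
Let $B$ be a tube containing $f(P\times A_1\times L_3)$. The derivatives of $\sigma_p$ depend continuously on $p$. So if $\rho$ is a large multiple of a smooth strictly plurisubharmonic function on $W$, then $\sigma_p+\rho$ is plurisubharmonic near $A_1\times B$ for all $p\in P$. Only now do we choose
\[
T>\max_{A_1}\rho-\min_{A_1}\rho,
\]
and take $u$ and $\psi^s$ from Lemma \ref{deep}.

Fix $p$, and let $F$ be the total map of $f_p$. It is a biholomorphism of $A'\times U$ onto an open subset of $W\times X$. Near $A_1\times B$ define
\[
v(w,x)=\begin{cases}
u(f_{p,w}^{-1}(x)),& x\in f_{p,w}(\Int L_2),\\
\max\{u(f_{p,w}^{-1}(x)),\sigma_p(w,x)\},& x\in f_{p,w}(L_3\setminus\Int L_2),\\
\sigma_p(w,x),& x\notin f_{p,w}(L_3).
\end{cases}
\]
By \eqref{barrier} and the bounds on $u$, the maximum equals its first entry near the image of $\partial L_2$, and its second entry near the image of $\partial L_3$. Therefore $v+\rho$ is plurisubharmonic on a Runge neighborhood of $A_1\times B$. Moreover, $v\ge0$ in the second and third cases.

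Let $\Sigma=F(A_1\times\psi^1(L_1))$. Its $\hol(W\times X)$-hull $\widehat\Sigma$ lies in $A_1\times B$. On $\Sigma$, and hence on $\widehat\Sigma$, we have
\[
v+\rho\le-T+\max_{A_1}\rho<\min_{A_1}\rho .
\]
Thus $v<0$ on $\widehat\Sigma$, which gives $\widehat\Sigma\subset F(A'\times U)$.

Take Runge neighborhoods $A''\subset A_1$ of $A$ and $U''\subset L_1$ of $L$, and put $\Omega=A''\times\psi^1(U'')$. Since $\Omega$ is Runge, the functions $h\circ F^{-1}$ with $h\in\hol(W\times X)$ are dense in $\hol(F(\Omega))$. Each of them is holomorphic near $\widehat\Sigma$. By the Oka--Weil theorem it is a uniform limit on $\widehat\Sigma\supset F(\Omega)$ of functions in $\hol(W\times X)$. So $F(\Omega)$ is Runge. As $A''$ and $U''$ do not depend on $p$, the family $f\psi^1$ is regular.
\end{proof}

\section{Solution over a compact set}

Families will be glued by a version of Forstneri\v c's splitting lemma \cite[Theorem 4.1]{Fnoncrit}. We give a proof in order to have continuous dependence on the data.

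\begin{lemma}\label{split}
Let $D\Subset W\times X$ be a smoothly bounded strongly pseudoconvex open set, $\tau$ a smooth real function on $W$, and $\kappa_-<\kappa_+$ real numbers. Put
\[
D_-=D\cap\{\tau<\kappa_+\},\qquad D_+=D\cap\{\tau>\kappa_-\},\qquad D_0=D_-\cap D_+.
\]
Let $\Omega_0$ be an open neighborhood of $\overline{D_0}$, and $\gamma:\Omega_0\to W\times X$ a holomorphic map which preserves the $W$ coordinate and is uniformly close enough to the identity. Then there are holomorphic maps $\alpha$ on $D_-$ and $\beta$ on $D_+$, preserving the $W$ coordinate, with $\gamma\alpha=\beta$ on $D_0$. They depend continuously on $\gamma$ in the uniform topology, and they are the identity if $\gamma$ is.
\end{lemma}

\begin{proof}
On $D$ there is a linear solution operator for $\bar\partial$ on closed $(0,1)$-forms which is bounded in the supremum norm \cite{Kerzman}. Let $\chi$ be a smooth function of $\tau$ which is $0$ near $(-\infty,\kappa_-]$ and $1$ near $[\kappa_+,\infty)$. For a bounded holomorphic map $g:D_0\to\C^m$, let $k$ be the resulting solution of $\bar\partial k=g\,\bar\partial\chi$. Then $g_-=k-\chi g$ and $g_+=k+(1-\chi)g$ are holomorphic on $D_-$ and $D_+$. They depend linearly and boundedly on $g$, and $g_+-g_-=g$ on $D_0$.

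Let $\Pi_x:\C^m\to N_x$ be the projection along $T_xX$. For $(w,x)\in D_0$ and $v$ in a small fixed ball of $\C^m$, put $x'=\pi(x+v)$, $x''=\gamma_w(x')$, and
\[
\Gamma(w,x,v)=x''+\Pi_{x''}(x+v-x')-x .
\]
Then $\pi(x+\Gamma(w,x,v))=\gamma_w(\pi(x+v))$, and $\Gamma=v$ if $\gamma=\id$. For $\gamma$ close to the identity, $\Gamma-v$ is uniformly small. By the Cauchy estimates, so is its derivative in $v$ on a smaller ball. Hence $g\mapsto\Gamma(\cdot,g_-)-g_-$ is a contraction of a small ball in $H^\infty(D_0)^m$. Its fixed point depends continuously on $\gamma$, vanishes for $\gamma=\id$, and satisfies $g_+=\Gamma(\cdot,g_-)$. Take $\alpha_w(x)=\pi(x+g_-(w,x))$ and $\beta_w(x)=\pi(x+g_+(w,x))$.
\end{proof}

The proof of the next result follows the classical pattern of Cartan \cite{Cartan} and Gromov \cite{Gromov}, with Proposition \ref{runge} inserted after every gluing.

\begin{proposition}\label{compact}
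Let $(P,Q)$ be a finite CW pair, and $f$ an admissible family on $A\times L$ which is regular over $Q$. Then there is an admissible homotopy, fixed over $Q$, from $f$ to a regular family.
\end{proposition}

\begin{proof}
Say that $f$ is \emph{solvable on $A$} if the conclusion holds. It is enough to find a homotopy to a regular family which is regular over $Q\times I$. Indeed, we can then compose it with $(p,t)\mapsto R_t(p,0)$, where $R_t$ is a strong deformation retraction of $P\times I$ onto $(Q\times I)\cup(P\times\{1\})$.

\smallskip
\emph{Reduction to boxes.} A box in $\C^n=\R^{2n}$ is a product of compact intervals, possibly degenerate. Let $f$ be defined for $w\in A'$. There are a closed embedding $W\subset\C^n$ and a box $R$ with $A\subset W\cap R\subset A'$. To see this, start with any closed embedding and any box $R_0\supset A$. Cover $(W\cap R_0)\setminus A'$ by finitely many sets $\{\operatorname{Re}h>1\}$ with $h\in\hol(W)$ and $|h|\le1$ on $A$, and add these functions as new coordinates.

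So we may assume that $A=W\cap R$. We argue by induction on the real dimension of $R$, for all pairs $(P,Q)$ and all families at once. The case $A=\emptyset$ is trivial.

If $A=\{w_0\}$, take local coordinates centered at $w_0$ and use the homotopy $f_{p,(1-t)w}$. It is regular over $Q\times I$, since preimages of Runge sets are Runge. It ends at a family independent of $w$, which is regular.

Now let $\tau$ be a real coordinate which is not constant on $R$, and write $A[\kappa,\kappa']=A\cap\{\kappa\le\tau\le\kappa'\}$. By the induction hypothesis, $f$ is solvable on every slice $A[\kappa,\kappa]$, hence on a slab around it. Finitely many slabs cover $A$. It therefore suffices to show that if $f$ is solvable on $A_-=A[\kappa',\kappa]$ and on $A_+=A[\kappa,\kappa'']$, then it is solvable on their union. Put $A_0=A[\kappa,\kappa]$.

\smallskip
\emph{Gluing.} Let $a^t$ and $b^t$ be homotopies which solve $f$ on $A_-$ and $A_+$. Near $A_0$, the reverse of $b^t$ followed by $a^t$ is a path from $b^1$ to $a^1$. Apply the induction hypothesis to this path, with the pair $(P\times I,\,(Q\times I)\cup(P\times\partial I))$. It deforms the path, with fixed ends and fixed over $Q$, to a regular path $c^t$ from $c^0=b^1$ to $c^1=a^1$.

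Let $a^t$, $b^t$, $c^t$ be defined on $A_-'\times U$, $A_+'\times U$, $A_0'\times U$, with $A_0'\subset A_-'\cap A_+'$. Choose $\kappa_-<\kappa<\kappa_+$ close to $\kappa$, and then a thin strongly pseudoconvex neighborhood $D$ of $(A_-\cup A_+)\times L$. In the notation of Lemma \ref{split} we can arrange that
\[
D_\pm\Subset A'_\pm\times U,\qquad D_0\Subset\Omega_0\Subset A_0'\times U .
\]
Since $c^t$ is regular, Lemma \ref{AL} gives $\Phi^t$, holomorphic on $W$, such that
\[
\gamma^t=(\Phi^tb^1)^{-1}c^t
\]
is as close as we wish to the identity on $\Omega_0$. Both $\Phi^t$ and $\gamma^t$ are the identity if $t=0$ or $p\in Q$. Split $\gamma^1\alpha=\beta$ by Lemma \ref{split}. On $D_0$ we have $a^1\alpha=\Phi^1b^1\gamma^1\alpha=\Phi^1b^1\beta$, so
\[
F=a^1\alpha\ \text{ on }D_-,\qquad F=\Phi^1b^1\beta\ \text{ on }D_+
\]
defines a holomorphic family on $D$ which equals $f$ over $Q$. By Lemma \ref{near}, it is admissible on $(A_-\cup A_+)\times L$ if the approximation is good enough. The same lemma shows that the homotopies in the next step are admissible.

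\smallskip
\emph{The homotopy from $f$ to $F$.} Let $\alpha^t$ and $\beta^t$ be the short homotopies from the identity to $\alpha$ and $\beta$. Near $A_-$, join $f$ to $F$ by $a^t$ followed by $a^1\alpha^t$. Near $A_+$, use $b^t$ followed by $\Phi^tb^1\beta^t$. We claim that near $A_0$ these two paths are homotopic, with fixed ends and fixed over $Q$.

By the choice of $c^t$, it suffices to compare the path $\Phi^tb^1\beta^t$ with the concatenation of
\[
c^t=\Phi^tb^1\gamma^t\qquad\text{and}\qquad a^1\alpha^t=\Phi^1b^1\gamma^1\alpha^t .
\]
Both have the form $\Phi^{\vartheta(t)}b^1\lambda^t$, where $\vartheta:I\to I$ fixes the endpoints and $\lambda^t$ is a path from $\id$ to $\beta$ which stays close to the identity. Interpolating linearly in $\vartheta$, and by short homotopies in $\lambda$, proves the claim.

Let $h^{t,s}$ be the resulting homotopy of paths, from the first ($s=0$) to the second ($s=1$). Let $\chi$ be a continuous function of $\tau$ which passes from $0$ to $1$ in a sufficiently small interval around $\kappa$. Then $h^{t,\chi(\tau(w))}$ patches the two paths into an admissible homotopy from $f$ to $F$ on $(A_-\cup A_+)\times L$, fixed over $Q$.

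Finally, apply Proposition \ref{runge} to $F$. The homotopy $F\psi^s$ is regular over $Q\times I$ and ends at a regular family. Hence $f$ is solvable on $A_-\cup A_+$.
\end{proof}

\section{Proof of the main theorem}

Fix $(P,Q)$ and let $\G$ be the group of continuous maps $P\times W\to G$. Closeness of two families on $K\times L$ will mean uniform closeness for $(p,w,x)\in P\times K\times L$.

To pass to a limit we must control a whole homotopy on the previous compact set, and not only its endpoint. For maps into finite-dimensional Oka manifolds this is done in \cite[Lemma 4.2]{KR} and \cite[Section 4]{RU}. The next proposition does it for automorphisms, and at the same time exchanges a family with its inverse.

\begin{proposition}\label{step}
Let $K\subset W$ be compact and $\hol(W)$-convex, $L\Subset L^+$ tubes, $F$ a regular family on $K\times L^+$, and $\varepsilon>0$. There is a $\delta>0$ with the following property.

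Suppose that $f\in\G$ is $\delta$-close to $F$ on $K\times L^+$, and that over $Q$ it is holomorphic and extends $F$. Let $K'\supset K$ be compact and $\hol(W)$-convex, and let $L'$ be a tube containing $F(P\times K\times L^+)$. Then there is a regular family $H$ on $K'\times L'$, equal to $f^{-1}$ over $Q$, such that:
\begin{enumerate}[\rm(a)]
\item if $g\in\G$ is sufficiently close to $H$ on $K\times F(P\times K\times L^+)$, then $g^{-1}$ is $\varepsilon$-close to $F$ on $K\times L$;
\item for every $\delta'>0$ there is a homotopy $f^t\in\G$, with $f^0=f$ and fixed over $Q$, such that every $f^t$ is $\varepsilon$-close to $F$ on $K\times L$, and $(f^1)^{-1}$ is $\delta'$-close to $H$ on $K'\times L'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a tube $L_1$ with $L\Subset L_1\Subset L^+$. There is an $\eta>0$ for which the following holds, for all $p\in P$ and $w\in K$.
\begin{itemize}
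\item[$(*)$] If $g\in G$, and both $\mu$ and $gF_{p,w}\mu$ are holomorphic near $L_1$ and $\eta$-close to the identity on $L_1$, then $g^{-1}$ is $\varepsilon$-close to $F_{p,w}$ on $L$.
\end{itemize}
Indeed, for small $\eta$ every $x\in L$ equals $gF_{p,w}\mu(x')$ for some $x'\in L_1$. Then $g^{-1}(x)=F_{p,w}(\mu(x'))$, and $\mu(x')$ is within $2\eta$ of $x$.

Let $\mu^t$ be the short homotopy from $\mu^0=F^{-1}f$ to $\mu^1=\id$. Choose $\delta$ so small that $\mu^t$ is defined and admissible on $K\times L_1$, takes values in $\Int L^+$, and is $\eta$-close to the identity there. Over $Q$ it is the identity.

By Proposition \ref{compact} there is an admissible homotopy $g^t$ on $K'\times L'$, fixed over $Q$, from $g^0=f^{-1}$ to a regular family $g^1$. On $K\times L_1$ consider
\[
k^t=g^tF\mu^t .
\]
This homotopy is admissible, it is the identity if $t=0$ or $p\in Q$, and $k^1=g^1F$ is regular. We apply Proposition \ref{compact} again, with the pair $(P\times I,\,(Q\times I)\cup(P\times\partial I))$. It gives an admissible deformation $k^{t,s}$ from $k^{t,0}=k^t$ to a regular path $c^t=k^{t,1}$, independent of $s$ if $t\in\partial I$ or $p\in Q$.

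Since $c^0=\id$, Lemma \ref{AL} gives $\Phi^t\in\G$, holomorphic in $w$ and equal to $\id$ if $t=0$ or $p\in Q$, such that
\begin{equation}\label{small}
(\Phi^t)^{-1}c^t\ \text{ is $\eta$-close to the identity on }K\times L_1 .
\end{equation}
Put $H=(\Phi^1)^{-1}g^1$. This family is regular, and $HF=(\Phi^1)^{-1}c^1$. So (a) follows from \eqref{small} and $(*)$ with $\mu=\id$.

For (b), apply Lemma \ref{ALc} to the homotopy $s\mapsto k^{t,s}$, with $(p,t)$ as the parameter, and evaluate at $s=1$. We get $\Psi^t\in\G$, equal to $\id$ if $t\in\partial I$ or $p\in Q$, with $\Psi^tk^t$ so close to $c^t$ that $(\Phi^t)^{-1}\Psi^tk^t$ is still $\eta$-close to the identity on $K\times L_1$.

Next apply Lemma \ref{ALc} to $g^t$. We get $\Theta^t\in\G$, equal to $\id$ if $t=0$ or $p\in Q$, with $\Theta^tf^{-1}$ as close as we wish to $g^t$ on $K'\times L'$. Define $f^t\in\G$ by
\[
(f^t)^{-1}=(\Phi^t)^{-1}\Psi^t\Theta^tf^{-1}.
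\]
Then $f^0=f$, and the homotopy is fixed over $Q$. If the last approximation is good enough, $(f^1)^{-1}=(\Phi^1)^{-1}\Theta^1f^{-1}$ is $\delta'$-close to $H$ on $K'\times L'$. Also $(f^t)^{-1}F\mu^t$ is then $\eta$-close to the identity on $K\times L_1$, since it approximates $(\Phi^t)^{-1}\Psi^tk^t$. By $(*)$, $f^t$ is $\varepsilon$-close to $F$ on $K\times L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $K_0=K$ and $f_0=f$. Let $L_0\Subset L_0^+$ be tubes containing the given compact subset of $X$, and let $\varepsilon_0$ be half the desired precision. Since $f$ is holomorphic near $K$, it defines a regular family $F_0$ on $K_0\times L_0^+$.

We construct inductively compact $\hol(W)$-convex sets $K_j$ with $K_j\Subset K_{j+1}$ which exhaust $W$, tubes $L_j\Subset L_j^+\subset L_{j+1}$ which exhaust $X$, regular families $F_j$ on $K_j\times L_j^+$, numbers $\varepsilon_j\to0$, and maps $f_j\in\G$ equal to $f$ over $Q$. Let $\delta_j$ be the number which Proposition \ref{step} associates to $(K_j,L_j,L_j^+,F_j,\varepsilon_j)$. Write $g^{[j]}=g$ for even $j$ and $g^{[j]}=g^{-1}$ for odd $j$, and set
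\[
\mathcal N_j=\{g\in\G:\ g^{[j]}\text{ is $\varepsilon_j$-close to }F_j\text{ on }K_j\times L_j\}.
\]
We require that
\begin{enumerate}[(1)]
\item $f_j^{[j]}$ extends $F_j$ over $Q$ and is $\delta_j$-close to $F_j$ on $K_j\times L_j^+$;
\item $\mathcal N_{j+1}\subset\mathcal N_j$;
\item $f_j$ is joined to $f_{j+1}$ by a homotopy in $\mathcal N_j$ which is fixed over $Q$.
\end{enumerate}
Condition (1) holds for $j=0$. Given the data with index $j$, choose $K_{j+1}$ and $L_{j+1}\Subset L_{j+1}^+$ large, with $F_j(P\times K_j\times L_j^+)\subset L_{j+1}$. Apply Proposition \ref{step} to $f_j^{[j]}$, with $K'=K_{j+1}$ and $L'=L_{j+1}^+$, and let $F_{j+1}=H$. By part (a) we can choose $\varepsilon_{j+1}<2^{-j}$ so that (2) holds. This determines $\delta_{j+1}$. Part (b) with $\delta'=\delta_{j+1}$ then gives $f_{j+1}$, together with (3) and the next instance of (1).

Concatenate the homotopies in (3) to a path $f^t\in\G$, $0\le t<\infty$, which lies in $\mathcal N_j$ for $t\ge j$. The even indices show that $f^t$ converges uniformly on compact subsets of $P\times W\times X$ as $t\to\infty$. The odd indices show the same for $(f^t)^{-1}$. The two limits are continuous and inverse to each other.

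The limit $f^\infty$ is also the locally uniform limit of the $F_{2j}$, so it is holomorphic in $(w,x)$. Hence $f^\infty\in\G$, and $f_p^\infty$ is holomorphic for every $p$. The homotopy $(f^t)_{0\le t\le\infty}$ is fixed over $Q$ and stays within $\varepsilon_0$ of $f$ on $K\times L_0$. Reparametrizing $[0,\infty]$ by $I$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{jets}]
We use the theorem of Ramos-Peon and Ugolini \cite[Theorem 2]{RU}: if $X$ is a Stein manifold with the density property and $W$ is Stein, every null-homotopic holomorphic map $W\to J$ has a holomorphic lifting through $j$. For $k=0$ this is \cite[Theorem 1.1]{KR}.

Let $f$ be a continuous lifting of $\gamma$. By Theorem \ref{main} it is homotopic to a holomorphic map $F:W\to G$. The holomorphic map $w\mapsto F_w^{-1}\circ\gamma(w)\in J$ is homotopic to $w\mapsto f_w^{-1}\circ\gamma(w)$, which is the constant $j(\id)$. So it has a holomorphic lifting $\Phi$, and $F\Phi$ lifts $\gamma$. The converse is trivial.
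\end{proof}

\section{Discussion and Questions}\label{sec:questions}

The proof requires no knowledge of the homotopy type of $\Aut(X)$. It shows, for example, that every map from the sphere $S^k$ to $\Aut(X)$ is homotopic to the restriction of a holomorphic map defined on the quadric $\{z_0^2+\dots+z_k^2=1\}\subset\C^{k+1}$. The theorem concerns maps into the group, and not bundles with this structure group. For bundles, Grauert's principle already fails when $X=\C^2$, by Demailly's example \cite{Demailly}.

Apart from Lemma \ref{deep}, the arguments work for any Stein manifold with the density property, with holomorphically convex compact sets in place of tubes. We know of no substitute for that lemma in general, and the following question remains open.

\begin{question}
Does Theorem \ref{main} hold for every Stein manifold with the density property? Does it hold for $\mathrm{SL}_2(\C)$, or for the quadric $\{xy=z^2-1\}$?
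\end{question}

We have not treated interpolation in the variable $w$. The compression $\psi^s$ moves the family at every point of $W$, so this would need a further argument.

\begin{question}
Let $X$ be as in Theorem \ref{main}, and let $W_0\subset W$ be a closed complex subvariety. If a holomorphic map $W_0\to\Aut(X)$ extends continuously to $W$, does it extend holomorphically?
\end{question}

\end{document}
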